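# A short proof of the effective difference Nullstellensatz and elimination theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ovchinnikov, Pogudin and Scanlon bounded the number of transforms needed to decide consistency of a system of difference equations, or to eliminate unknowns from it. We give a short proof of their theorems, with the same bound, over every difference field. If a system is inconsistent, the length of the longest partial solution starting at a point is a constructible function. This forces long partial solutions to meet closed sets of smaller and smaller dimension. For systems of dimension $d$, the same argument lowers the bound from a tower of $d-1$ exponentials to a tower of $\lfloor d/2\rfloor$, and we show that this height is optimal.

## 1. Introduction

Let $k$ be a field with an endomorphism $\sigma$, and let $k\{\mathbf u\}=k[\sigma^ju_i: 1\le i\le r,\ j\ge0]$ be the ring of difference polynomials. For a finite set $F\subset k\{\mathbf u\}$ put
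$$I_n=\langle F,\sigma F,\dots,\sigma^{n-1}F\rangle,\qquad I_\infty=\bigcup_n I_n .$$

Fix $h_1,\dots,h_r\ge0$ such that $F$ involves only the $H=\sum(h_i+1)$ variables $\sigma^ju_i$ with $j\le h_i$. For instance, omit the unknowns that do not occur and let $h_i$ be the order of $F$ in $u_i$. Let $X\subseteq\mathbb A^H$ be the zero set of $F$. The *degree* of a closed set is the sum of the degrees of all its irreducible components over an algebraically closed field.

Define
$$\beta(D)=\binom{D+2}{3}+D+1=\frac{D^3}6+\frac{D^2}2+\frac{4D}3+1,$$
$$B(0,D)=D+1,\quad B(1,D)=\beta(D),\quad B(d,D)=B(d-1,D)+D^{B(d-1,D)}\ \ (d\ge2).$$

**Theorem 1** (Ovchinnikov–Pogudin–Scanlon [OPS, Theorem 3.1, Corollary 3.2, Theorem 3.4]). *Let $d\ge0$ and $D\ge1$. Suppose $\dim X\le d$ and $\deg X\le D$, and put $B=B(d,D)$.*

*(a) The system $F=0$ has a solution in a difference ring containing $k$ if and only if the polynomial system $F=\sigma F=\dots=\sigma^{B-1}F=0$ is consistent, that is, $1\notin I_B$.*

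*(b) If $k=\mathbb C$, with $\sigma$ the identity or any other automorphism, these conditions hold if and only if $F=0$ has a solution in the sequence ring $\mathbb C^{\mathbb Z}$.*

*(c) Suppose instead that $F\subset k\{\mathbf x,\mathbf u\}$, that the ideals $I_n$ are formed in this ring, and that $X$ is the zero set of $F$ over $\operatorname{Frac}k\{\mathbf x\}$. Then $I_\infty\cap k\{\mathbf x\}\ne0$ if and only if $I_B\cap k\{\mathbf x\}\neq0$.*

### Previous work

The only proof of Theorem 1 that I know is the one in [OPS, §6]. It constructs a solution from a long partial solution, using *trains*, which are compatible sequences of irreducible varieties. It lifts trains to varieties by a lemma on fibre products, counts maximal marked trains, finds a skew-cyclic train, repeats it, and converts the resulting infinite train back into points. Li, Ovchinnikov, Pogudin and Scanlon [LOPS] extended this method to differential-difference equations.

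The bound $B$ is sharp for $d=0$ and for $(d,D)=(1,2)$ [OPS, §4]. I know of no earlier improvement of it and of no general lower bound.

### What is new

Sections 2–4 prove Theorem 1 by arguing in the opposite direction. We assume that the system is inconsistent, and find closed subsets of $X$ of decreasing dimension that all long partial solutions must meet. The last subset is empty. Trains, the lifting and gluing lemmas, and the construction of periodic objects are not needed.

Besides Hilbert's Nullstellensatz, we use two classical facts over an algebraically closed field.

* **Chevalley's theorem.** A coordinate projection of a closed set is constructible.
* **Bézout's inequality** [H]. If $V,V'$ are closed subsets of affine spaces and $L$ is a linear subspace of the product space, then $\deg\big((V\times V')\cap L\big)\le\deg V\cdot\deg V'$.

From [OPS] we keep the geometric encoding of partial solutions and the counts behind the formula for $B$: Bézout's inequality with the pigeonhole principle, and the telescoping sum in Lemma 3. The new ingredient is Lemma 1. The function it uses is a ranking function, a standard device in termination proofs [F].

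The proof also gives a better bound. Let $N(d,D)$ be the least positive integer that can replace $B(d,D)$ in Theorem 1. Write $\exp_0(x)=x$ and $\exp_{m+1}(x)=2^{\exp_m(x)}$. For $d\ge1$ and $D\ge2$ we have $B(d,D)\ge\exp_{d-1}(D^3/6)$.

**Theorem 2.** *Let $m=\lfloor d/2\rfloor$. For $D\ge2$,*
$$N(d,D)\le\exp_m\!\big(8D^3\log_2D\big).$$
*For $d\ge2$ and $D\ge5m$,*
$$N(d,D)>\exp_m\!\big((D-5m)/2\big).$$

Theorem 2 is proved in Section 5, which is not needed for Theorem 1. We do not treat the separate result [OPS, Theorem 7.1] on sequence solutions over countable fields.

## 2. Partial solutions as walks

Embed $k$ in an algebraically closed field $K$ on which $\sigma$ extends to an automorphism. For example, take the algebraic closure of the direct limit of $k\xrightarrow{\sigma}k\xrightarrow{\sigma}\cdots$. We identify varieties with their $K$-points. Applied coordinatewise, $\sigma$ is a Zariski homeomorphism that preserves degrees.

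Let $\pi^-,\pi^+:K^H\to K^{H-r}$ delete the coordinates $\sigma^{h_i}u_i$ and the coordinates $u_i$, respectively. Make $X$ a directed graph by declaring
$$p\to q\iff \pi^+(p)=\sigma(\pi^-(q)).$$
A *walk of length $n$* is a sequence $p_0\to\dots\to p_{n-1}$ of $n$ points of $X$. A *window* of a walk is a block of consecutive terms. Windows are counted by their starting positions.

Let $W_n$ be the set of walks of length $n$. The substitution $a_t=\sigma^t(p_t)$ identifies $W_n$ with the closed set
$$\{(a_0,\dots,a_{n-1})\in X\times\sigma X\times\dots\times\sigma^{n-1}X:\ \pi^+(a_t)=\pi^-(a_{t+1})\text{ for }0\le t<n-1\}.$$
Topology and degrees in $W_n$ refer to this identification. We need three properties.

**(W1)** *$W_n=\varnothing$ if and only if $1\in I_n$.*

The displayed set is the zero set of $F,\dots,\sigma^{n-1}F$, with shared coordinates repeated. So this is Hilbert's Nullstellensatz.

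**(W2)** *Each map $W_n\to X$, $p\mapsto p_t$, is continuous. For $t=0$ its image is constructible.*

The map is a projection followed by $\sigma^{-t}$, and Chevalley's theorem applies.

**(W3)** *Let $V\subseteq W_\ell$ and $V'\subseteq W_{\ell'}$ be closed. Let $V*V'\subseteq W_{\ell+\ell'}$ be the set of walks consisting of a member of $V$ followed by a member of $V'$. Then $V*V'$ is closed and $\deg(V*V')\le\deg V\cdot\deg V'$. In particular, $\deg W_n\le D^n$.*

The set $V*V'$ is the intersection of $V\times\sigma^\ell V'$ with a linear subspace. So this is Bézout's inequality.

## 3. Bounding the length of walks

Throughout this section, assume $1\in I_\infty$. By (W1), walks have bounded length. We set $\dim\varnothing=-\infty$.

**Lemma 1.** *To each irreducible closed set $Y\subseteq X$ one can assign a closed set $\partial Y\subsetneq Y$ and an integer $\lambda(Y)$ with the following property. If $\lambda(Y)\le\lambda(Y')$, then every walk that visits $Y$ and later visits $Y'$ meets $\partial Y\cup\partial Y'$. In particular, a walk that visits $Y$ twice meets $\partial Y$.*

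*Proof.* For $p\in X$, let $\lambda(p)$ be the greatest length of a walk starting at $p$. This function takes finitely many values and strictly decreases along every walk. By (W2), the sets $\{\lambda\ge n\}$ are constructible, hence so are the level sets of $\lambda$. One level set meets $Y$ in a dense subset, and therefore contains a nonempty open subset $Y\setminus\partial Y$ of $Y$. Let $\lambda(Y)$ be the value of $\lambda$ there. If a walk visits $Y\setminus\partial Y$ and later $Y'\setminus\partial Y'$, then $\lambda(Y)>\lambda(Y')$. ∎

We will need no bound on the degree of $\partial Y$, because of the following observation.

> $(*)$ If $C\subseteq W_\ell$ is irreducible and every walk in $C$ meets the closed set $Z\subseteq X$, then there are an index $j$ and a component $Y$ of $Z$ such that $p_j\in Y$ for all $p\in C$.

Indeed, the finitely many closed sets $\{p:p_j\in Y\}$ cover $C$, so one of them contains $C$.

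**Lemma 2.** *Let $V\subseteq W_\ell$ be closed. Suppose that some closed set $Z\subseteq X$ of dimension at most $e$ meets every walk in $V$. Then there is a closed set $Z'\subseteq X$ of dimension at most $e-1$ such that every walk avoiding $Z'$ has at most $\deg V$ windows in $V$.*

*Proof.* For each component $C$ of $V$, choose $j_C$ and $Y_C$ by $(*)$. Put $Z'=\bigcup_C\partial Y_C$. A walk with two windows in the same $C$ visits $Y_C$ twice, so it meets $Z'$. There are at most $\deg V$ components $C$. ∎

Iterating Lemma 2 already gives an effective Nullstellensatz. The cubic polynomial $\beta$ comes from an elementary count.

**Lemma 3.** *Let $D_1,\dots,D_s$ be positive integers with sum at most $\Delta$, and let $c_1,\dots,c_n\in\{1,\dots,s\}$. Suppose that whenever $a\ge b$, at most $D_aD_b$ indices $t$ satisfy $(c_t,c_{t+1})=(a,b)$. Then $n<\beta(\Delta)$.*

*Proof.* We have $n-1=(c_n-c_1)+\sum_{t<n}(c_t-c_{t+1}+1)$, and the summands with $c_t<c_{t+1}$ are at most $0$. Hence
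$$n\le s+\sum_{a\ge b}(a-b+1)D_aD_b=s+\sum_{a\ge g\ge b}D_aD_b .$$
Take disjoint groups of variables of sizes $D_1,\dots,D_s$. For $a\ge g\ge b$, at least $D_aD_b$ cubic monomials have their three factors in the groups $a,g,b$. If $a>b$, this follows by fixing the factor from group $g$. If $a=b$, their number is $\binom{D_a+2}3=D_a^2+\binom{D_a}3$. So the last sum is at most the total number of cubic monomials, and $n\le\Delta+\binom{\Delta+2}3$. ∎

Let $S(\ell,e)$ be the statement: *some closed subset of $X$ of dimension at most $e$ meets every walk of length $\ell$.*

**Proposition 4.** *If $S(\ell,e)$ holds, then so do*
$$\text{(i)}\ \ S(\ell+D^\ell,\ e-1)\qquad\text{and}\qquad\text{(ii)}\ \ S(\ell\,\beta(D^\ell),\ e-2).$$

*Proof.* We may assume $W_\ell\ne\varnothing$.

(i) Apply Lemma 2 to $V=W_\ell$. A walk of length $\ell+D^\ell$ has $D^\ell+1>\deg W_\ell$ windows in $W_\ell$, so it meets $Z'$.

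(ii) Let $C_1,\dots,C_s$ be the components of $W_\ell$. Their degrees $D_1,\dots,D_s$ have sum at most $D^\ell$. By $(*)$, there are irreducible closed sets $Y_a$ of dimension at most $e$ such that every walk in $C_a$ visits $Y_a$. Number the components so that $\lambda(Y_1)\ge\dots\ge\lambda(Y_s)$.

Let $a\ge b$. By Lemma 1, every walk in $C_a*C_b$ meets $\partial Y_a\cup\partial Y_b$, which has dimension at most $e-1$. By Lemma 2 and (W3), there is a closed set $Z_{ab}$ of dimension at most $e-2$ such that a walk avoiding $Z_{ab}$ has at most $D_aD_b$ windows in $C_a*C_b$.

Suppose a walk of length $n\ell$ avoids $\bigcup_{a\ge b}Z_{ab}$. Cut it into $n$ blocks of length $\ell$, and choose $c_t$ so that the $t$-th block lies in $C_{c_t}$. Lemma 3 gives $n<\beta(D^\ell)$. ∎

## 4. Proof of Theorem 1

Suppose $1\in I_\infty$. The set $X$ itself shows that $S(1,d)$ holds. We claim that
$$S\big(B(j,D),\ d-j-1\big)\quad\text{holds for all }j\ge0 .$$
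The cases $j=0$ and $j=1$ are parts (i) and (ii) of Proposition 4 with $\ell=1$. Each later case follows from the preceding one by (i).

For $j=d$, the claim says that the empty set meets every walk of length $B$. Thus $W_B=\varnothing$, and $1\in I_B$ by (W1). Since $I_B\subseteq I_\infty$, we have proved
$$1\in I_\infty\iff1\in I_B. \tag{1}$$
The three parts of the theorem are standard reformulations of (1).

**(a)** A solution annihilates $I_\infty$, so it can exist only if $1\notin I_\infty$. Conversely, if $1\notin I_\infty$, then $k\{\mathbf u\}/I_\infty$ is a difference ring containing $k$, and the image of $\mathbf u$ is a solution.

**(b)** The field $\mathbb C$ embeds in $\mathbb C^{\mathbb Z}$ by $c\mapsto(\sigma^tc)_t$. A solution in $\mathbb C^{\mathbb Z}$ is thus a common complex zero of all $\sigma^tF$, $t\in\mathbb Z$, viewed in $R=\mathbb C[\sigma^tu_i:t\in\mathbb Z,\ 1\le i\le r]$.

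If $1\notin I_\infty$, these polynomials generate a proper ideal, since a representation of $1$ could be shifted into $I_\infty$. Let $\mathfrak m$ be a maximal ideal containing them. The field $R/\mathfrak m$ has at most countable dimension over $\mathbb C$. It contains no transcendental element $z$, because the uncountably many elements $1/(z-c)$, $c\in\mathbb C$, would be linearly independent. So $R/\mathfrak m=\mathbb C$, which gives the required zero. The converse follows from (a).

**(c)** Since $\sigma$ is injective on $k\{\mathbf x\}$, it extends to $E=\operatorname{Frac}k\{\mathbf x\}$. The ring $E\{\mathbf u\}$ is the localization of $k\{\mathbf x,\mathbf u\}$ at $k\{\mathbf x\}\setminus\{0\}$. Hence $I_n\cap k\{\mathbf x\}\ne0$ if and only if $1\in I_nE\{\mathbf u\}$, for every $n\le\infty$. Apply (1) over $E$. ∎

## 5. The height of the tower: proof of Theorem 2

### Upper bound

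Put $L_0=D+1$, $L_1=\beta(D)$ and $L_{j+2}=L_j\,\beta(D^{L_j})$. If $1\in I_\infty$, then $S(L_j,d-j-1)$ holds for $j=0,1$ as in Section 4, and for all $j$ by Proposition 4(ii). Hence (1) holds with $L_d$ in place of $B$, and $N(d,D)\le L_d$.

Let $D\ge2$ and $c=4\log_2D$. For $x\ge2$ we have $\beta(x)\le x^3$. Therefore $L_0\le L_1\le D^3$ and $L_{j+2}\le D^{4L_j}=2^{cL_j}$. Since $c\ge4$, we have $2c\le2^c$, and so $2cL_{j+2}\le2^{2cL_j}$. Iterating $m$ times gives $L_d\le\exp_m(2cD^3)$, as claimed.

### Lower bound

The example for $d=0$ in [OPS, §4] is a counter that must increase while staying in a finite set. We nest such counters, in the manner of the classical non-elementary lower bounds in complexity theory [S]. Take $k=K=\mathbb C$ and $\sigma|_k=\mathrm{id}$.

**Programs.** A *program* has registers $z\in\mathbb C^g$, finitely many labels (distinct integers), and finitely many instructions. An instruction moves from a label $q$ to a label $q'$ and applies an affine map $\phi$ to $z$. It may also require a specified register to be zero. A *run* starts at any label with any register values, and at each step executes any applicable instruction.

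The tuples $(q,z,q',\phi(z))$ allowed by one instruction form an affine subspace of $\mathbb C^{2g+2}$ of dimension at most $g$. Let $X$ be the union of these subspaces, so that $\deg X$ is at most the number of instructions. Read equations for $X$ as a first-order difference system $F$ in the unknowns $(q,z)$. Its walks of length $M$ are exactly the runs with $M$ steps.

If there is no infinite run, then $1\in I_\infty$ by Theorem 1(b). If there is a run with $M$ steps, then $1\notin I_M$. So a program with both properties, at most $d$ registers and at most $D$ instructions shows that $N(d,D)>M$.

**Range tests.** Fix $n\ge1$ and put $M_i=\exp_i(n)$. For $i\ge1$ we construct a program $T_i$ with $2i-1$ registers and $2n+5i-4$ instructions. It has a distinguished register $y_i$ and labels $\mathrm{in}_i$, $\mathrm{out}_i$, and it satisfies:

1. $T_i$ has no infinite run.
2. Starting at $\mathrm{in}_i$, one can reach $\mathrm{out}_i$ if and only if initially $y_i\in\{0,1,\dots,M_i-1\}$, whatever the other registers contain.

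To *halve* $y$ means to choose between the two instructions $y:=y/2$ and $y:=(y-1)/2$. A complex number can be brought to $0$ by exactly $j$ halvings if and only if it lies in $\{0,\dots,2^j-1\}$.

The program $T_1$ consists of $n$ successive halvings of $y_1$, at distinct labels, followed by the test $y_1=0$. To obtain $T_{i+1}$ from $T_i$, add registers $x_i,y_{i+1}$, labels $\mathrm{in}_{i+1},\mathrm{loop}_i,\mathrm{out}_{i+1}$, and the following five instructions. Registers that an instruction does not mention are unchanged.

| From | To | Action |
|---|---|---|
| $\mathrm{in}_{i+1}$ | $\mathrm{loop}_i$ | $x_i:=0$ |
| $\mathrm{loop}_i$ | $\mathrm{in}_i$ | $y_i:=x_i$ |
| $\mathrm{out}_i$ | $\mathrm{loop}_i$ | $x_i:=x_i+1$ and halve $y_{i+1}$ (two instructions) |
| $\mathrm{loop}_i$ | $\mathrm{out}_{i+1}$ | require $y_{i+1}=0$ |

Call a passage from $\mathrm{loop}_i$ through $T_i$ back to $\mathrm{loop}_i$ a *round*. By property 2 of $T_i$, a round can be completed exactly when $x_i\in\{0,\dots,M_i-1\}$, and it increases $x_i$ by one. Thus every run of $T_{i+1}$ contains at most $M_i$ rounds. No run can stay in $T_i$ forever, so $T_{i+1}$ has property 1.

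From $\mathrm{in}_{i+1}$, any number of rounds from $0$ to $M_i$ is possible, and each round halves $y_{i+1}$ once. Since $2^{M_i}=M_{i+1}$, the program $T_{i+1}$ has property 2.

**Conclusion.** Add to $T_m$ only the register $x_m$, the label $\mathrm{loop}_m$, and two instructions: $y_m:=x_m$ from $\mathrm{loop}_m$ to $\mathrm{in}_m$, and $x_m:=x_m+1$ from $\mathrm{out}_m$ to $\mathrm{loop}_m$. By the same argument, this program has no infinite run, but it has a run with $M_m$ rounds. It has $2m\le d$ registers and $2n+5m-2$ instructions.

For $D\ge5m$, take $n=\lfloor(D-5m+2)/2\rfloor\ge1$. Then there are at most $D$ instructions, and
$$N(d,D)>\exp_m(n)\ge\exp_m\big((D-5m)/2\big).\qquad\blacksquare$$
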